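\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\HYP}[1]{\ensuremath{(\mathbf{H}#1)}}

\title{An equivalence theorem for linear multi-step schemes for BSDEs}
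\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the linear multi-step schemes for BSDEs that converge with a given order $m$. On uniform grids, order $m$ holds if and only if the root condition and explicit algebraic conditions on the coefficients and Brownian weights are satisfied. For smooth problems, the error is then $O(h^m)$ for both $Y$ and $Z$, almost surely and uniformly in time, with no ellipticity and no restriction on the growth of the driver. This estimate extends to variable coefficients and grids with bounded step ratios, where we show that $L^p$-stability, for any $1<p\le\infty$, is equivalent to zero-stability of the underlying ODE method. For a driver that is only Lipschitz, $Z$ keeps the full order under ellipticity and can otherwise lose exactly half an order. We also prove convergence for non-Markovian Lipschitz BSDEs with arbitrary $L^p$ terminal value, and find the maximal order of an $r$-step scheme.
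\end{abstract}

\noindent{\bf MSC Classification (2020):} 60H10, 65C30, 65L06.

\section{Introduction}

We study the time discretization of the decoupled forward-backward system
\begin{align}
X_t&=X_0+\int_0^t\mu(s,X_s)\ud s+\int_0^t\sigma(s,X_s)\ud W_s,\label{sde}\\
Y_t&=g(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\ud s-\int_t^TZ_s\ud W_s.\label{bsde}
\end{align}
Here $W$ is a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)$, and $X$, $Y$, $Z$ take values in $\R^d$, $\R^{d'}$, $\R^{d'\times d}$. The functions $\mu,\sigma$ are continuous, and Lipschitz in $x$ uniformly in $t$. The driver $f$ is measurable. We call it \emph{Lipschitz} if it is Lipschitz in $(y,z)$, uniformly in the other variables.

The well-posedness of Lipschitz BSDEs and their link with PDEs are due to Pardoux and Peng \cite{PP90,PP92}. Set
\[
L^{(0)}=\partial_t+\sum_k\mu^k\partial_{x_k}+\frac12\sum_{k,l}(\sigma\sigma^\top)^{kl}\partial_{x_k}\partial_{x_l},\qquad L^{(\ell)}=\sum_k\sigma^{k\ell}\partial_{x_k},\quad1\le\ell\le d.
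\]
If $u$ is a classical solution of
\[
L^{(0)}u+f(t,x,u,v)=0,\qquad u(T,\cdot)=g,\qquad v:=(L^{(1)}u,\dots,L^{(d)}u),
\]
then $(Y_t,Z_t)=(u,v)(t,X_t)$ solves \eqref{bsde}. Whenever assumptions are made on $u$, this is the solution to be approximated.

Euler schemes for \eqref{bsde} are analysed in \cite{BT,Zh,GL}, and one-step schemes of higher order in \cite{CM,CC}. Multi-step schemes were proposed in \cite{ZZJ} for $X=W$. We work with the class introduced by Chassagneux \cite{Ch}, and let all its coefficients depend on the time index. As in the main theorem of \cite{Ch}, the process $X$ and the conditional expectations are not approximated.

We fix a family of grids $\pi=\{0=t_0<\dots<t_n=T\}$, and write $h_i=t_{i+1}-t_i$, $h_n=h_{n-1}$, $|\pi|=\max_ih_i$, $\tau_{ij}=t_{i+j}-t_i$ and $\E_i=\E[\,\cdot\,|\cF_{t_i}]$. Throughout, we assume that for some $\kappa\ge1$
\begin{equation}\label{ratio}
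\kappa^{-1}\le h_{i+1}/h_i\le\kappa .
\end{equation}
Following \cite{CC,Ch}, $\cB^m$ is the set of bounded measurable $\psi:[0,1]\to\R$ whose moments $\psi_k=\int_0^1\theta^k\psi(\theta)\ud\theta$ satisfy $\psi_0=1$ and $\psi_k=0$ for $1\le k\le m$. For $\psi\in\cB^0$ we introduce the row vector
\[
H^\psi_{ij}=\frac1{\tau_{ij}}\int_{t_i}^{t_{i+j}}\psi\Big(\frac{s-t_i}{\tau_{ij}}\Big)\ud W_s^\top .
\]

\begin{Definition}[Linear multi-step schemes]\label{scheme}
Let $r\ge1$ and $\psi,\phi\in\cB^0$. Given $\cF_{t_k}$-measurable initial values $(Y_k,Z_k)$, $n-r<k\le n$, define for $i\le n-r$
\begin{align*}
Y_i&=\E_i\Big[\sum_{j=1}^ra_{ij}Y_{i+j}+h_i\sum_{j=0}^rb_{ij}f_{i+j}\Big],\\
Z_i&=\E_i\Big[\sum_{j=1}^r\alpha_{ij}Y_{i+j}H^\psi_{ij}+h_i\sum_{j=1}^r\beta_{ij}f_{i+j}H^\phi_{ij}\Big],
\end{align*}
where $f_k=f(t_k,X_{t_k},Y_k,Z_k)$. The real numbers $a_{ij},b_{ij},\alpha_{ij},\beta_{ij}$ are bounded uniformly in $i$ and $\pi$.
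\end{Definition}

For a Lipschitz driver and small $|\pi|$, the equation for $Y_i$ has a unique solution. Let $A_i$ be the $r\times r$ companion matrix with first row $(a_{i1},\dots,a_{ir})$ and ones on the subdiagonal. The \emph{zero-stability} condition of ODE theory \cite[Section III.5]{HNW} reads as follows.
\begin{itemize}
\item[\HYP{0}] There is $K\ge1$ such that $|A_iA_{i+1}\cdots A_k|\le K$ for all $i\le k\le n-r$ and all grids of the family with small enough mesh.
\end{itemize}
For constant coefficients this is Dahlquist's \emph{root condition}: the roots of $x^r-\sum_ja_jx^{r-j}$ lie in the closed unit disc, and those of modulus one are simple.

The main result of \cite{Ch} (Theorem 2.1 and Corollary 2.1 in the arXiv version) concerns scalar Lipschitz BSDEs. It assumes the condition \HYP{c} that $a_j\ge0$, $\sum_ja_j=1$, and $\alpha_j=0$ whenever $a_j=0$. Under sufficient order conditions, for smooth $u$ and accurate initial values, it gives
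\begin{equation}\label{old}
\max_i\E|Y_{t_i}-Y_i|^2+\sum_ih_i\E|Z_{t_i}-Z_i|^2\le C|\pi|^{2m}.
\end{equation}
Tang and Xiong \cite{TX} later obtained mean-square stability under the root condition. Han and Ji \cite{HJ} showed that this condition is necessary and sufficient for the mean-square stability of related predictor-corrector schemes on uniform grids. See also \cite{YZZ} for a general mean-square framework and \cite{FZ} for strong stability preserving schemes. Note that \eqref{old} controls $Z$ only on average in time: for $Z_0$ it yields order $m-\frac12$. Full order for $Z$ at a given time is known for particular schemes of order one and two \cite{GL,LYZ}, and necessary order conditions are known for Runge--Kutta schemes with few stages \cite{CC}.

We go beyond these results in three directions.
\begin{enumerate}
\item \emph{Stability.} For variable steps and coefficients, and for every $p\in(1,\infty]$, $L^p$-stability is equivalent to \HYP{0} (Theorem \ref{stab}). This gives order $m$ in all these norms (Theorem \ref{order}), and convergence with no Markov structure and no smoothness (Theorem \ref{rough}).
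\item \emph{Uniform convergence.} If the problem is smooth, or the diffusion is elliptic, then
\[
\max_i\big(|Y_{t_i}-Y_i|+|Z_{t_i}-Z_i|\big)\le C|\pi|^m\quad\text{a.s.}
\]
This covers systems and drivers of quadratic or faster growth, without truncating the scheme (Theorem \ref{uniform}). If both assumptions fail, the exponent $m-\frac12$ for $Z$ can be exact (Proposition \ref{loss}).
\item \emph{Necessity.} On uniform grids, our conditions are necessary for order $m$, even if one only measures the error on $Y$ in $L^1$ for scalar linear equations (Theorem \ref{main}). This determines the exact order of every scheme with constant coefficients.
\end{enumerate}

Section 2 deals with stability, truncation errors and convergence for Lipschitz drivers. Section 3 contains the uniform estimates. Section 4 gives the equivalence theorem, the order barriers and some examples.

\paragraph{Notations}
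We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For random sequences indexed by $0\le k\le n$, extended by zero where undefined, we set
\[
[w]_p=\Big\|\Big(\sum_kh_k|w_k|^2\Big)^{1/2}\Big\|_p\ \ (p<\infty),\qquad[w]_\infty=\max_i\Big\|\E_i\sum_{k\ge i}h_k|w_k|^2\Big\|_\infty^{1/2},
\]
and $\cN_p(y,z)=\|\max_k|y_k|\|_p+[z]_p$. The space $\cH^p$ consists of the progressive processes with $(\int_0^T|w_t|^2\ud t)^{1/2}\in L^p$. For a function $w$ on $\R^d$, $|w|_\infty$ is its sup-norm and $\Lip(w)$ its Lipschitz constant.

For $\gamma=(\gamma_1,\dots,\gamma_k)\in\{0,\dots,d\}^k$, put $|\gamma|=k$ and $L^\gamma=L^{(\gamma_1)}\cdots L^{(\gamma_k)}$. We write $u\in\cG^{m+1}_b$ if $L^\gamma u$ is continuous and bounded for $1\le|\gamma|\le m+1$, and It\^o's formula applies to $L^\gamma u$ for $|\gamma|\le m$, for instance because these functions are $C^{1,2}$.

The diffusion started from $x$ at time $s$ is $X^{s,x}$, and $P_{s,t}w(x)=\E w(X^{s,x}_t)$. We recall the standard estimate
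\begin{equation}\label{flow}
\big\|\sup\nolimits_{t\ge s}|X^{s,x}_t-X^{s,x'}_t|\big\|_4\le C|x-x'|.
\end{equation}
Constants $C$ never depend on the grid, and $|\pi|$ is always taken small enough.

\section{General convergence results}

\subsection{$L^p$-stability}

Put $H^Y_{ij}=\alpha_{ij}H^\psi_{ij}$ and $H^f_{ij}=\beta_{ij}H^\phi_{ij}$. In this subsection we only use that each of these weights $H$ satisfies
\begin{equation}\label{weights}
\E_iH=0,\qquad\E_i|H|^\nu\le C_\nu h_i^{-\nu/2},\quad\nu\ge2.
\end{equation}
The difference $(y,z)$ between a solution of the scheme perturbed by $(\zeta^Y,\zeta^Z)$ and a solution of the scheme itself satisfies, for $i\le n-r$,
\begin{equation}\label{err}
\begin{aligned}
y_i&=\E_i\Big[\sum_{j=1}^ra_{ij}y_{i+j}+h_i\sum_{j=0}^rb_{ij}F_{i+j}\Big]+\zeta^Y_i,\\
z_i&=\E_i\Big[\sum_{j=1}^ry_{i+j}H^Y_{ij}+h_i\sum_{j=1}^rF_{i+j}H^f_{ij}\Big]+\zeta^Z_i,
\end{aligned}
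\end{equation}
where $F_k$ is the difference of the drivers. We also allow a perturbation $\rho_k\ge0$ of the driver, so that
\begin{equation}\label{lip}
|F_k|\le K_f(|y_k|+|z_k|)+\rho_k,\qquad0\le k\le n.
\end{equation}

\begin{Definition}[$L^p$-stability]
The scheme is $L^p$-stable if, for every $K_f$, there is $C$ such that, on all grids of small enough mesh, all adapted $L^p$ sequences satisfying \eqref{err} and \eqref{lip} obey $\cN_p(y,z)\le C\cR_p$, where
\[
\cR_p=\sum_{k\le n-r}\|\zeta^Y_k\|_p+[\zeta^Z]_p+[\rho]_p+\sum_{k>n-r}\big(\|y_k\|_p+h_k^{1/2}\|z_k\|_p\big).
\]
\end{Definition}

For $p=2$ this implies stability in the sense of \cite{Ch}, by the Cauchy--Schwarz inequality.

\begin{Theorem}\label{stab}
Let $1<p\le\infty$.

(i) The scheme is $L^p$-stable if and only if \HYP{0} holds.

(ii) Assume \HYP{0}, $p<\infty$ and $\rho=0$. Let $(y^\circ,z^\circ)$ solve \eqref{err} with $F=0$ and with the same initial values and perturbations as $(y,z)$. Then
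\[
C^{-1}\cN_p(y^\circ,z^\circ)\le\cN_p(y,z)\le C\cN_p(y^\circ,z^\circ).
\]
\end{Theorem}

Part (ii) is an analogue of Spijker's two-sided estimates for ODEs \cite{Sp}. In the proof we write $y$ as a deterministic transform of a single vector-valued martingale, so that no energy inequality for the matrices $A_i$ is needed. The driver is then absorbed by exponential weights, as in \cite{EPQ,BD}.

\begin{Lemma}\label{mart}
Let $1<p<\infty$ and $1\le j\le r$, and let $(H_i)_i$ be $(H^Y_{ij})_i$ or $(H^f_{ij})_i$.

(i) For all $w_i\in L^p$, we have $\big[(\E_i[w_iH_i])_i\big]_p\le C\|(\sum_i|w_i|^2)^{1/2}\|_p$.

(ii) Let $G\in L^p$ take values in a Euclidean space $V$. Let $T_i:V\to\R^{d'}$ be deterministic linear maps of norm at most one, and let $w_i=T_i\E_iG$. Then, with $C$ independent of $V$,
\[
\|\max\nolimits_i|w_i|\|_p+\big[(\E_i[w_{i+j}H_i])_i\big]_p\le C\|G\|_p.
\]
\end{Lemma}

\begin{proof}
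(i) Take $q=2$ if $p\ge2$, and $q=(1+p)/2$ otherwise. By H\"older's inequality and \eqref{weights},
\[
h_i^{1/2}|\E_i[w_iH_i]|\le C(\E_i|w_i|^q)^{1/q}.
\]
It suffices to know that $(\xi_i)\mapsto(\E_i\xi_i)$ is bounded on $L^t(\ell^s)$, uniformly in $n$, for $t=p/q$ and $s=2/q$. If $p\ge2$, then $s=1\le t$ and this is the dual form of Doob's inequality. If $p<2$, then $1<t<s$ and this is Stein's inequality \cite{St}, obtained by interpolating between $s=t$ (Jensen) and $s=\infty$ (Doob).

(ii) Let $M_i=\E_iG$. Doob's inequality bounds the first term. Since $\E_iH_i=0$, we have $\E_i[w_{i+j}H_i]=\E_i[T_{i+j}(M_{i+j}-M_i)H_i]$. Moreover
\[
\sum_i|M_{i+j}-M_i|^2\le r^2\sum_i|M_{i+1}-M_i|^2.
\]
We conclude by (i) and Burkholder's square function inequality for Hilbert-valued martingales \cite{Bu}, which gives $\|(\sum_i|M_{i+1}-M_i|^2)^{1/2}\|_p\le C_p\|G\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
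Assume \HYP{0}. In steps 1 to 3, $p<\infty$.

1. Suppose that $y_i=\E_i[\sum_ja_{ij}y_{i+j}+G_i]$ for $i\le n-r$. Solving the recursion without conditional expectations and using the tower property, we obtain
\begin{equation}\label{duhamel}
y_i=\E_i\Big[\sum_{k\le n-r}c_{ik}G_k+\sum_{k>n-r}c_{ik}y_k\Big],\qquad0\le i\le n.
\end{equation}
Here $c_{ik}=0$ for $k<i$. The other $c_{ik}$ are entries of the identity or of a product of consecutive companion matrices. They are deterministic and $|c_{ik}|\le K$.

2. By \eqref{duhamel}, $y^\circ$ is the sum over $k$ of the sequences $(c_{ik}\E_i\zeta^Y_k)_i$ for $k\le n-r$ and $(c_{ik}\E_iy_k)_i$ for $k>n-r$. Applying Lemma \ref{mart}(ii) to each of them gives
\begin{equation}\label{free}
\cN_p(y^\circ,z^\circ)\le C\cR_p.
\end{equation}

3. The pair $(\tilde y,\tilde z)=(y-y^\circ,z-z^\circ)$ solves \eqref{err} with zero initial values and $\zeta^Y=\zeta^Z=0$. Let $\lambda>0$ with $\lambda|\pi|\le1$, and write $w^\lambda_k=e^{\lambda t_k}w_k$ for any sequence $w$. In this step, constants do not depend on $\lambda$. Consider the random vector
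\[
G=\Big(h_k^{1/2}e^{\lambda t_k}\sum_{j=0}^rb_{kj}F_{k+j}\Big)_{0\le k\le n-r}.
\]
By \eqref{ratio}, $\|G\|_p\le C[F^\lambda]_p$. By \eqref{duhamel}, $\tilde y^\lambda_i=T_i\E_iG$ with
\[
T_i\xi=\sum_{k=i}^{n-r}c_{ik}h_k^{1/2}e^{-\lambda(t_k-t_i)}\xi_k,\qquad|T_i|^2\le K^2e^{2\lambda|\pi|}\int_0^\infty e^{-2\lambda s}\ud s\le\frac{4K^2}\lambda.
\]
We also have
\[
|\tilde z^\lambda_i|\le\sum_j\big|\E_i[\tilde y^\lambda_{i+j}H^Y_{ij}]\big|+\sum_j\big|\E_i[h_iF^\lambda_{i+j}H^f_{ij}]\big|.
\]
Apply Lemma \ref{mart}(ii) to $\tilde y^\lambda$ and to the first sum. Apply Lemma \ref{mart}(i) to the second sum, using $h_i^2\le\kappa^r\lambda^{-1}h_{i+j}$. With \eqref{lip}, this yields
\[
\cN_p(\tilde y^\lambda,\tilde z^\lambda)\le C\lambda^{-1/2}[F^\lambda]_p\le C_1\lambda^{-1/2}\big(\cN_p(y^\lambda,z^\lambda)+[\rho^\lambda]_p\big).
\]
Fix $\lambda=4C_1^2$, so that $C_1\lambda^{-1/2}=\frac12$. The weights lie between $1$ and $e^{\lambda T}$. The triangle inequality therefore gives (ii) and, together with \eqref{free}, $L^p$-stability.

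4. Let $p=\infty$, $i\le n-r$ and $B\in\cF_{t_i}$. After multiplication by $\mathbf 1_B$, the sequences still satisfy \eqref{err} and \eqref{lip} on the grid $\{t_i,\dots,t_n\}$. Steps 1 to 3 apply to this grid with the same constants, and for $p=2$ they give
\[
\E\Big[\mathbf 1_B\Big(|y_i|^2+\sum_{k\ge i}h_k|z_k|^2\Big)\Big]\le C\,\mathbb P(B)\,\cR_\infty^2.
\]
For $i>n-r$ this inequality is immediate. As $B$ is arbitrary, $\cN_\infty(y,z)\le C\cR_\infty$.

5. Conversely, assume $L^p$-stability. We may work with one component. Let $k\le n-r$ and $U\in\R^r$. Define a deterministic sequence by $y_l=0$ for $l>k+r$, by $(y_{k+1},\dots,y_{k+r})^\top=U$, and by $y_i=\sum_ja_{ij}y_{i+j}$ for $i\le k$. It solves \eqref{err} with $z=F=\zeta^Z=0$. At most $r$ of the perturbations $\zeta^Y_l$ and initial values are non-zero, and each is bounded by $C|U|$. Hence $|A_i\cdots A_kU|\le C|U|$, which is \HYP{0}.
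\end{proof}

\begin{Remark}
(i) The proof is valid in any filtration and for any weights satisfying \eqref{weights}. For $p\ge2$, only $\nu=2$ is used.

(ii) The theorem is false for $p=1$. For $r=1$, $a_1=1$ and $F=0$, it would give Doob's inequality in $L^1$.

(iii) Some restriction such as \eqref{ratio} is needed, even under \HYP{c}. Take $r=1$, $a_1=b_1=\alpha_1=1$, $b_0=\beta_1=0$, $\psi=1$ and $F_k=z_k$. The initial values $y_n=h_{n-1}^{-1/2}(W_T-W_{t_{n-1}})$ and $z_n=0$ lead to $y_{n-2}=h_{n-2}h_{n-1}^{-1/2}$, which is unbounded over arbitrary grids.
\end{Remark}

\subsection{Study of the truncation error}

For $m\ge1$ we consider the following conditions, required for all $i\le n-r$.
\begin{itemize}
\item[$(C^Y)_m$] For every polynomial $P$ of degree at most $m$,
\[
\sum_{j=1}^ra_{ij}P(\tau_{ij})-h_i\sum_{j=0}^rb_{ij}P'(\tau_{ij})=P(0).
\]
\item[$(C^Z)_m$] For every polynomial $Q(s,\tau)$ of total degree at most $m-1$,
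\[
\sum_{j=1}^r\int_0^1\Big(\alpha_{ij}\psi(\theta)Q(\theta\tau_{ij},\tau_{ij})-h_i\beta_{ij}\phi(\theta)(\partial_\tau Q)(\theta\tau_{ij},\tau_{ij})\Big)\ud\theta=Q(0,0).
\]
\end{itemize}
For uniform grids and constant coefficients, $(C^Y)_m$ is the usual order condition for ODEs. In that case set $S_q=\sum_j\alpha_jj^q$ and $S'_q=\sum_j\beta_jj^{q-1}$. Taking $Q=s^k\tau^{q-k}$, we see that $(C^Z)_m$ reads
\begin{equation}\label{explicit}
S_0=1,\qquad\psi_kS_q=(q-k)\phi_kS'_q\quad\text{for }1\le q\le m-1,\ 0\le k\le q.
\end{equation}
The sufficient conditions of \cite{Ch} are $S_0=1$, $S_q=qS'_q$, $\psi\in\cB^{m-1}$ and $\phi\in\cB^{m-2}$. They are a special case of \eqref{explicit}.

Write $\tilde u=L^{(0)}u$. The truncation errors are the functions
\begin{align*}
\zeta^Y_i(x)&=u(t_i,x)-\E\Big[\sum_{j=1}^ra_{ij}u_{i+j}-h_i\sum_{j=0}^rb_{ij}\tilde u_{i+j}\Big],\\
\zeta^Z_i(x)&=v(t_i,x)-\E\Big[\sum_{j=1}^ru_{i+j}H^Y_{ij}-h_i\sum_{j=1}^r\tilde u_{i+j}H^f_{ij}\Big],
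\end{align*}
where the index $i+j$ means evaluation at $(t_{i+j},X^{t_i,x}_{t_{i+j}})$. The next result refines the expansions of \cite{CC,Ch} by keeping track of general weights and of the remainders.

\begin{Proposition}\label{trunc}
Assume $(C^Y)_m$, $(C^Z)_m$ and $u\in\cG^{m+1}_b$. Then $|\zeta^Y_i|_\infty\le Ch_i^{m+1}$ and $|\zeta^Z_i|_\infty\le Ch_i^m$. If the functions $L^\gamma u$, $|\gamma|=m+1$, are Lipschitz in $x$ uniformly in $t$, then $\Lip(\zeta^Y_i)$ and $\Lip(\zeta^Z_i)$ satisfy the same bounds.
\end{Proposition}

\begin{proof}
Write $L=L^{(0)}$ and $w_s=w(t_i+s,X^{t_i,x}_{t_i+s})$. By \eqref{ratio}, $h_i\le\tau_{ij}\le Ch_i$ for $j\ge1$.

1. Repeated use of It\^o's formula gives, for $N\ge1$,
\begin{equation}\label{taylor}
\E w_s=\sum_{k<N}\frac{s^k}{k!}(L^kw)_0+\int_0^s\frac{(s-s')^{N-1}}{(N-1)!}\E(L^Nw)_{s'}\ud s'.
\end{equation}
Apply this to $u$ with $N=m+1$, and to $Lu$ with $N=m$. The polynomial parts are $P$ and $P'$, where $P(s)=\sum_{k\le m}s^k(L^ku)_0/k!$. They cancel in $\zeta^Y_i$ by $(C^Y)_m$, and the remainders contribute $O(h_i^{m+1})$.

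2. Fix a column $\ell$ and put $D=L^{(\ell)}$. For a bounded deterministic function $\omega$, let $I_s=\int_{t_i}^{t_i+s}\omega(t-t_i)\ud W^\ell_t$. Integration by parts gives
\[
\E[I_\tau w_\tau]=\int_0^\tau\big(\omega(s)\E(Dw)_s+\E[I_s(Lw)_s]\big)\ud s.
\]
Iterating, we find
\begin{equation}\label{taylorZ}
\E[I_\tau w_\tau]=\sum_{l<N}\int_0^\tau\omega(s)\frac{(\tau-s)^l}{l!}\E(DL^lw)_s\ud s+\int_0^\tau\frac{(\tau-s)^{N-1}}{(N-1)!}\E[I_s(L^Nw)_s]\ud s.
\end{equation}
Let $\tau=\tau_{ij}$. We use \eqref{taylorZ} for $w=u$, $N=m+1$, $\omega=\tau^{-1}\psi(\cdot/\tau)$, and for $w=Lu$, $N=m$, $\omega=\tau^{-1}\phi(\cdot/\tau)$. We expand each $\E(DL^lu)_s$ with $l<m$ by \eqref{taylor} with $N=m-l$, and treat the terms containing $DL^mu$ as remainders. The two polynomial parts are
\[
\int_0^1\psi(\theta)Q(\theta\tau,\tau)\ud\theta\quad\text{and}\quad\int_0^1\phi(\theta)(\partial_\tau Q)(\theta\tau,\tau)\ud\theta,
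\]
where
\[
Q(s,\tau)=\sum_{k+l\le m-1}\frac{s^k(\tau-s)^l}{k!\,l!}(L^kDL^lu)_0.
\]
Since $Q(0,0)=Du(t_i,x)$, they cancel in $\zeta^Z_i$ by $(C^Z)_m$. We have $\int_0^\tau|\omega|\le C$ and $\|I_s\|_2\le C\tau^{-1/2}$, so the remainders are $O(\tau^m)$ for $w=u$ and $O(\tau^{m-1})$ for $w=Lu$. The latter are multiplied by $h_i$, which proves the bound on $\zeta^Z_i$.

3. Each remainder is the integral of a kernel independent of $x$ against $\E(L^\gamma u)_s$ or $\E[I_s(L^\gamma u)_s]$, with $|\gamma|=m+1$. The process $I$ does not depend on $x$ either. The Lipschitz bounds thus follow from the same estimates and \eqref{flow}.
\end{proof}

\subsection{Convergence results}

We write $\delta Y_i=Y_{t_i}-Y_i$ and $\delta Z_i=Z_{t_i}-Z_i$.

\begin{Theorem}\label{order}
Assume \HYP{0}, $(C^Y)_m$ and $(C^Z)_m$. Let $f$ be Lipschitz and $u\in\cG^{m+1}_b$. Then, for $1<p\le\infty$,
\[
\cN_p(\delta Y,\delta Z)\le C|\pi|^m+C\sum_{k>n-r}\big(\|\delta Y_k\|_p+h_k^{1/2}\|\delta Z_k\|_p\big).
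\]
The same holds on $\{t_i,\dots,t_n\}$ for the diffusion $X^{t_i,x}$, with $C$ independent of $(i,x)$.
\end{Theorem}

\begin{proof}
By the Markov property and the PDE, $(\delta Y,\delta Z)$ satisfies \eqref{err} and \eqref{lip} with $\rho=0$ and with the perturbations $\zeta^Y_i(X_{t_i})$, $\zeta^Z_i(X_{t_i})$. Apply Theorem \ref{stab} and Proposition \ref{trunc}. Their constants do not involve the starting point.
\end{proof}

Convergence alone requires neither smoothness nor a Markov structure. Let $1<p<\infty$ and $\xi\in L^p(\cF_T)$. Let $f(t,y,z)$ be a random, adapted, Lipschitz driver, continuous in $t$, with $\sup_t|f(t,0,0)|\in L^p$. The BSDE with data $(\xi,f)$ has a unique solution with $\sup_t|Y_t|\in L^p$ and $Z\in\cH^p$, see \cite{EPQ}. We use Definition \ref{scheme} with $f_k=f(t_k,Y_k,Z_k)$.

\begin{Theorem}\label{rough}
Assume \HYP{0}, $(C^Y)_1$ and $(C^Z)_1$. If $\max_{k>n-r}(\|Y_k-\xi\|_p+h_k^{1/2}\|Z_k\|_p)\to0$ as $|\pi|\to0$, then
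\[
\big\|\max\nolimits_i|Y_{t_i}-Y_i|\big\|_p+\Big\|\Big(\sum_{i<n}\int_{t_i}^{t_{i+1}}|Z_t-Z_i|^2\ud t\Big)^{1/2}\Big\|_p\longrightarrow0.
\]
\end{Theorem}

\begin{proof}
1. Let $\varepsilon>0$. Choose bounded continuous adapted processes $\bar F$ and $\bar Z$ within distance $\varepsilon$ of $f(\cdot,Y,Z)$ and $Z$ in $\cH^p$. Let $\bar Y$ start from the exact value of $Y$ at time $0$ and satisfy $\mathrm d\bar Y_t=-\bar F_t\ud t+\bar Z_t\ud W_t$. Then $\|\sup_t|\bar Y_t-Y_t|\|_p\le C\varepsilon$. Here and below, $C$ does not depend on $\varepsilon$.

The process $\bar\rho_t=|\bar F_t-f(t,\bar Y_t,\bar Z_t)|$ is continuous, has its supremum in $L^p$, and has $\cH^p$-norm at most $C\varepsilon$. The sequences
\[
y_k=\bar Y_{t_k}-Y_k,\quad z_k=\bar Z_{t_k}-Z_k,\quad F_k=\bar F_{t_k}-f_k,\quad\rho_k=\bar\rho_{t_k}
\]
satisfy \eqref{lip}, and $\limsup\,[\rho]_p\le C\varepsilon$ by dominated convergence.

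2. Define $\zeta^Y,\zeta^Z$ by \eqref{err}. Let $\varpi$ be the modulus of continuity of $(\bar F,\bar Z)$ at scale $r|\pi|$, so that $\|\varpi\|_p\to0$. Condition $(C^Y)_1$ says that $\sum_ja_{ij}=1$ and $\sum_ja_{ij}\tau_{ij}=h_i\sum_jb_{ij}$. Hence
\[
|\zeta^Y_i|=\Big|\E_i\Big[\sum_ja_{ij}\int_{t_i}^{t_{i+j}}\bar F_s\ud s-h_i\sum_jb_{ij}\bar F_{t_{i+j}}\Big]\Big|\le Ch_i\E_i\varpi.
\]
By It\^o's isometry, $\E_i[\bar Y_{t_{i+j}}H^\psi_{ij}]$ differs from $\int_0^1\psi(\theta)\E_i\bar Z_{t_i+\theta\tau_{ij}}\ud\theta$ by at most $C_\varepsilon h_i^{1/2}$. Since $(C^Z)_1$ says that $\sum_j\alpha_{ij}=1$, we get $|\zeta^Z_i|\le C\E_i\varpi+C_\varepsilon h_i^{1/2}$.

3. Doob's inequality and the assumption on the initial values give $\limsup\cR_p\le C\varepsilon$. By Theorem \ref{stab}, $\limsup\cN_p(y,z)\le C\varepsilon$. The step process built from $(\bar Z_{t_i})$ tends to $\bar Z$ in $\cH^p$. The upper limit of the error is therefore at most $C\varepsilon$.
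\end{proof}

\section{Uniform convergence}

\subsection{Full order for the $Z$-part}

We say that the initial values are \emph{accurate of order $m$} if, for $k>n-r$, they have the form $Y_k=\hat y_k(X_{t_k})$, $Z_k=\hat z_k(X_{t_k})$, and the functions $u(t_k,\cdot)-\hat y_k$ and $v(t_k,\cdot)-\hat z_k$ have sup-norm and Lipschitz constant at most $C|\pi|^m$. Example \ref{self} shows how to obtain such values. We shall need one of the following two assumptions.
\begin{itemize}
\item[\HYP{s}] The functions $L^\gamma u$, $0\le|\gamma|\le m+1$, are Lipschitz in $x$. For each ball $B$ in the $(y,z)$-space, $\nabla_{(y,z)}f$ exists and is Lipschitz in $(x,y,z)$ on $\R^d\times B$. The constants are uniform in $t$.
\item[\HYP{e}] $\Lip(P_{s,t}w)\le C(t-s)^{-1/2}|w|_\infty$ for all $s<t$ and all bounded measurable $w$.
\end{itemize}
Assumption \HYP{e} holds when $\sigma$ has a bounded inverse, by the Bismut--Elworthy--Li formula \cite{EL} and a regularisation of the coefficients.

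\begin{Theorem}\label{uniform}
Assume \HYP{0}, $(C^Y)_m$, $(C^Z)_m$, and that the initial values are accurate of order $m$. Let $\mu,\sigma,u$ be bounded, let $u\in\cG^{m+1}_b$, and put $R=\sup|(u,v)|$. Let $f$ be Lipschitz in $(y,z)$ on each ball, uniformly in $(t,x)$. Suppose that \HYP{s} or \HYP{e} holds. Then, for small $|\pi|$, the scheme has a unique solution with $\max_i|(Y_i,Z_i)|\le R+1$, and
\begin{equation}\label{sup}
\max_{0\le i\le n}\big(|Y_{t_i}-Y_i|+|Z_{t_i}-Z_i|\big)\le C|\pi|^m\quad\text{a.s.},
\end{equation}
with a deterministic constant $C$.
\end{Theorem}

Under \HYP{s} we apply Theorem \ref{stab} a second time, to space increments of the error. This is a finite-difference form of the idea of differentiating the scheme, used in \cite{GL,LYZ}.

\begin{proof}
1. Let $\chi$ be a smooth, compactly supported map of the $(y,z)$-space into itself, equal to the identity on the ball of radius $R+1$. The driver $f(t,x,\chi(y,z))$ is Lipschitz, and $u$ solves the associated PDE. Under \HYP{s}, its $(y,z)$-gradient is globally Lipschitz. Suppose that \eqref{sup} holds for this driver. For small $|\pi|$, the numerical solution then stays in the ball of radius $R+1$, so it solves the original scheme. Conversely, any solution of the original scheme in this ball solves the modified one, which gives uniqueness. We may thus assume that all the bounds on $f$ are global.

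2. By the Markov property, $Y_i=\hat y_i(X_{t_i})$ and $Z_i=\hat z_i(X_{t_i})$, where the measurable functions $\hat y_i,\hat z_i$ do not depend on the starting point. Put $e_i=u(t_i,\cdot)-\hat y_i$ and $\varepsilon_i=v(t_i,\cdot)-\hat z_i$. Theorem \ref{order} with $p=\infty$, applied from each point $(t_i,x)$, gives
\begin{equation}\label{half}
|e_i|_\infty+h_i^{1/2}|\varepsilon_i|_\infty\le C|\pi|^m.
\end{equation}
By \eqref{half} and \eqref{ratio}, the driver term in the second equation of \eqref{err} is $O(|\pi|^m)$. So is $\zeta^Z_i$. Hence, for $i\le n-r$,
\begin{equation}\label{zerr}
|\varepsilon_i(x)|\le C|\pi|^m+\sum_{j=1}^r\big|\E[e_{i+j}(X^{t_i,x}_{t_{i+j}})H^Y_{ij}]\big|.
\end{equation}
The weights are centred and $\|X^{t_i,x}_{t_{i+j}}-x\|_2\le Ch_i^{1/2}$. For any bounded measurable $w$, we therefore have
\begin{equation}\label{min}
\big|\E[w(X^{t_i,x}_{t_{i+j}})H^Y_{ij}]\big|\le C\min\big(h_i^{-1/2}|w|_\infty,\ \Lip(w)\big).
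\end{equation}

3. Assume \HYP{s}. By \eqref{zerr} and \eqref{min}, it is enough to prove $\Lip(e_i)\le C|\pi|^m$. This is assumed for $i>n-r$, so let $i\le n-r$. With $U=(u,v)(t,x)$, set
\[
\Phi(t,x,w)=f(t,x,U)-f(t,x,U-w)=\int_0^1\nabla_{(y,z)}f(t,x,U-\theta w)\,w\ud\theta.
\]
Then
\begin{equation}\label{Phi}
|\Phi(t,x,w)-\Phi(t,x',w')|\le C|w-w'|+C|w'|\,|x-x'|.
\end{equation}
For $k\ge i$, write $X_k=X^{t_i,x}_{t_k}$, $X'_k=X^{t_i,x'}_{t_k}$, $w_k=(e_k,\varepsilon_k)(X_k)$ and $w'_k=(e_k,\varepsilon_k)(X'_k)$. Both $w$ and $w'$ solve \eqref{err} with the same weights. Their difference solves \eqref{err} with
\[
F_k=\Phi(t_k,X_k,w_k)-\Phi(t_k,X'_k,w'_k)
\]
and with the perturbations $\zeta^Y_k(X_k)-\zeta^Y_k(X'_k)$ and $\zeta^Z_k(X_k)-\zeta^Z_k(X'_k)$. By \eqref{Phi}, condition \eqref{lip} holds with $\rho_k=C|w'_k||X_k-X'_k|$. Theorem \ref{order} with $p=4$ and \eqref{flow} give
\[
[\rho]_2\le C[w']_4\,\|\max\nolimits_k|X_k-X'_k|\|_4\le C|\pi|^m|x-x'|.
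\]
The other terms of $\cR_2$ obey the same bound, by Proposition \ref{trunc} and the assumption on the initial values. Theorem \ref{stab} now yields $|e_i(x)-e_i(x')|\le C|\pi|^m|x-x'|$.

4. Assume \HYP{e}. Formula \eqref{duhamel} reads
\[
e_l=\sum_{l\le k\le n-r}c_{lk}P_{t_l,t_k}G_k+\sum_{k\ge l,\ k>n-r}c_{lk}P_{t_l,t_k}e_k,
\]
where $|G_k|_\infty\le Ch_k\big(|\pi|^m+\max_{0\le j\le r}|\varepsilon_{k+j}|_\infty\big)$. By \eqref{flow}, the second sum has Lipschitz constant $O(|\pi|^m)$. Take $l=i+j$ and apply \eqref{min} and \HYP{e} to each term of the first sum. Since
\[
\min\big(h_i^{-1/2},(t_k-t_l)^{-1/2}\big)\le C(t_k-t_i)^{-1/2},
\]
inequality \eqref{zerr} becomes
\[
|\varepsilon_i|_\infty\le C|\pi|^m+C\sum_{k=i+1}^{n-r}\frac{h_k}{\sqrt{t_k-t_i}}\Big(|\pi|^m+\max_{0\le j\le r}|\varepsilon_{k+j}|_\infty\Big).
\]
For $\lambda\ge0$, the inequality $h_k\le\kappa h_{k-1}$ implies
\[
\sum_{k>i}\frac{h_ke^{-\lambda(t_k-t_i)}}{\sqrt{t_k-t_i}}\le\kappa\int_0^T\frac{e^{-\lambda s}}{\sqrt s}\ud s.
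\]
The number $N=\max_ke^{\lambda t_k}|\varepsilon_k|_\infty$ is finite by \eqref{half}. It satisfies $N\le Ce^{\lambda T}|\pi|^m+C\lambda^{-1/2}N$, with $C$ independent of $\lambda>0$. A large fixed $\lambda$ completes the proof.
\end{proof}

\subsection{Loss of half an order}

For a Lipschitz driver, estimate \eqref{half} uses neither \HYP{s} nor \HYP{e}. On uniform grids it gives order $m-\frac12$ for $Z$. This cannot be improved, even in $L^1$ and with exact initial values.

\begin{Proposition}\label{loss}
Let $m\ge2$. Consider the Adams--Bashforth scheme of order $m$, that is, $r=m$, $a_j=\alpha_j=\mathbf 1_{j=1}$, $b_0=0$, $\beta_j=b_j$ determined by $(C^Y)_m$, $\psi\in\cB^{m-1}$ and $\phi\in\cB^{m-2}$. There is a problem with $\mu,\sigma$ bounded and Lipschitz, $f$ Lipschitz in all variables and $u\in C^\infty_b$, such that, with exact initial values,
\[
\limsup_{h\to0}\ h^{\frac12-m}\max_i\E|Z_{t_i}-Z_i|>0
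\]
on uniform grids of step $h$.
\end{Proposition}

\begin{proof}
1. Take $T=2$, $d=1$, $d'=2$, $g=0$ and $X_t=\int_0^t(1-s)_+\ud W_s$. The truncation error of the Adams--Bashforth method for the polynomial $(2-t)^{m+1}$ does not depend on $i$. Its modulus is $ch^{m+1}$, with
\[
c=(m+1)\Big|\int_0^1\prod_{j=1}^m(s-j)\ud s\Big|>0.
\]
Let $\eta_k=1/k!$ and $J_k=(c\eta_k^m/2,\,c\eta_k^m)$ for $k\ge1$. These intervals are disjoint. Define
\[
\Theta(x,\delta)=\sum_{k\ge1}\operatorname{dist}(|\delta|,\R\setminus J_k)\sin(\eta_k^{-3/2}x).
\]
This function is $1$-Lipschitz in $\delta$. It is $c$-Lipschitz in $x$ because $m>3/2$. Let
\[
f^1=(m+1)(2-t)^m,\qquad f^2=\Theta\big(x,\,y^1-(2-t)^{m+1}\big).
\]
The solution is $u=((2-t)^{m+1},0)$, with $v=0$.

2. Take $h=\eta_k$ and $l=n/2$, so that $t_l=1$, and let $k\to\infty$. The first component of the error is deterministic:
\[
|\delta Y^1_i|=ch^m\big(2-t_i-(m-1)h\big)_+.
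\]
This is at most $ch^m$ for $i\ge l$. For $|\delta|\le ch^m$, the terms of $\Theta(x,\delta)$ with index other than $k$ contribute at most $c\eta_{k+1}^m=o(h^m)$. The process $X$ is constant after time $1$, and $\sum_jb_j=1$. A Riemann sum approximation therefore gives, uniformly in $\omega$,
\[
Y^2_l=h\sum_{i=l}^{n-m}\sum_jb_j\Theta(X_1,\delta Y^1_{i+j})=\frac{ch^m}{16}\big(\sin(h^{-3/2}X_1)+o(1)\big).
\]
Here we used $\int_0^1\operatorname{dist}(s,\R\setminus(\frac12,1))\ud s=\frac1{16}$.

3. The variables $X_1-X_{1-h}$ and $H^\psi_{l-1,1}$ are jointly Gaussian and independent of $\cF_{1-h}$. The first has variance $h^3/3$, and their covariance is $h(\psi_0-\psi_1)=h$. The driver term in $Z^2_{l-1}$ is $O(h^{m+1/2})$. Gaussian integration by parts gives
\[
Z^2_{l-1}=\frac c{16}h^{m-1/2}\big(e^{-1/6}\cos(h^{-3/2}X_{1-h})+o(1)\big).
\]
Finally, $\E|\cos(h^{-3/2}X_{1-h})|\ge\E\cos^2(h^{-3/2}X_{1-h})\to\frac12$.
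\end{proof}

\section{Necessary conditions and examples}

\subsection{The equivalence theorem}

We now take uniform grids with $h=T/n$, and coefficients $a_j,b_j,\alpha_j,\beta_j$ independent of $i$ and $n$. A problem is called \emph{smooth} if $\mu,\sigma,u\in C^\infty_b$, and $f$ is $C^\infty$ with all derivatives bounded on $[0,T]\times\R^d\times B$ for each ball $B$. The following is the counterpart for BSDEs of Dahlquist's theorem \cite{Da}.

\begin{Theorem}\label{main}
For $m\ge1$, the following statements are equivalent.
\begin{itemize}
\item[(i)] The root condition, $(C^Y)_m$ and $(C^Z)_m$ hold.
\item[(ii)] For every smooth problem and all initial values accurate of order $m$, the conclusion of Theorem \ref{uniform} holds. In particular,
\[
\max_i\big(|Y_{t_i}-Y_i|+|Z_{t_i}-Z_i|\big)\le Ch^m\quad\text{a.s.}
\]
\item[(iii)] For every smooth problem with $d=d'=1$ and $f$ affine in $(y,z)$, and all initial values accurate of order $m$, we have $\max_i\E|Y_{t_i}-Y_i|=O(h^m)$.
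\end{itemize}
Moreover, the conclusion of Theorem \ref{rough} holds for all data and initial values allowed there if and only if (i) holds with $m=1$.
\end{Theorem}

\begin{proof}
Theorem \ref{uniform} shows that (i) implies (ii), and (ii) clearly implies (iii). We assume (iii) and prove (i).

1. \emph{Root condition.} Take $f=g=0$, and the initial values $(Y_{n-r+1},\dots,Y_n)^\top=h^mU$ and $Z_k=0$, where $U\in\R^r$. Then $(Y_i,\dots,Y_{i+r-1})^\top=h^mA^{n-r+1-i}U$, with $A$ the companion matrix. Thus $\sup_l|A^lU|<\infty$ for each $U$, which is the root condition.

2. \emph{Test problems.} Let $\lambda,\nu\in\R$, $c\in\{0,1\}$ and $\ii^2=-1$. Take $X_0=0$, $\mu=0$, $\sigma(t)=e^{\nu t}$, and
\[
u(t,x)=\exp\Big(\lambda t+\ii x+\frac12\int_0^t\sigma(s)^2\ud s\Big),\qquad v=\ii\sigma u,\qquad f=-\lambda y+c\big(z-v(t,x)\big),
\]
with $g=u(T,\cdot)$. Since $L^{(0)}u=\lambda u$, the PDE is satisfied. The coefficients of $y$ and $z$ are real, so the real and imaginary parts are two problems covered by (iii).

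The process $M_t=e^{-\lambda t}u(t,X_t)$ is a bounded martingale with $|M_t|\ge1$ and $\mathrm dM_t=\ii\sigma(t)M_t\ud W_t$. Consequently
\[
\E_i[M_{t_{i+j}}H^\psi_{ij}]=\ii e^{\nu t_i}M_{t_i}\int_0^1\psi(\theta)e^{\nu\theta jh}\ud\theta.
\]
Use exact initial values. By backward induction, $\delta Y_i=y_iM_{t_i}$ and $\delta Z_i=z_iM_{t_i}$ with deterministic complex numbers $y_i,z_i$. By (iii), $\epsilon:=\max_i|y_i|=O(h^m)$.

Let $D^Y$ and $D^Z$ be the right-hand side minus the left-hand side in $(C^Y)_m$ and $(C^Z)_m$, evaluated at $P=e^{\lambda\tau}$ and $Q=e^{\nu s+\lambda\tau}$. They are entire functions of $h$. Their coefficients of $h^q$ are the same expressions, with $h=1$, for $(\lambda\tau)^q/q!$ and $(\nu s+\lambda\tau)^q/q!$. For $i\le n-r$, equations \eqref{err} become
\begin{align}
y_i-\sum_ja_jy_{i+j}&=h\sum_jb_j(cz_{i+j}-\lambda y_{i+j})+e^{\lambda t_i}D^Y,\label{testY}\\
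z_i&=\ii e^{(\lambda+\nu)t_i}D^Z+O\big(\epsilon+h\max\nolimits_k|z_k|\big).\label{testZ}
\end{align}

3. \emph{The $Y$-conditions.} Take $c=0$ and $\lambda=1$. Equation \eqref{testY} gives $D^Y=O(\epsilon)$, so $\sum_ja_j=1$. The sum over $i$ of the left-hand side of \eqref{testY} then telescopes and is $O(\epsilon)$. Summing \eqref{testY}, we obtain $D^Y=O(h\epsilon)=O(h^{m+1})$. This is $(C^Y)_m$. In particular $\sum_jb_j=\sum_jja_j$. This number is non-zero, because $1$ is a simple root of $x^r-\sum_ja_jx^{r-j}$.

4. \emph{The $Z$-conditions.} Take $c=1$ and arbitrary $\lambda,\nu$. By step 3, $D^Y=O(h^{m+1})$. By \eqref{testZ}, $\max_k|z_k|=O(|D^Z|+\epsilon)$. We insert \eqref{testZ} into \eqref{testY} and sum over $i$, which gives
\[
D^Z\Big(\sum_jb_j\Big)\int_0^Te^{(\lambda+\nu)t}\ud t=O\big(\epsilon+h^m+h|D^Z|\big).
\]
Hence $D^Z=O(\epsilon+h^m)=O(h^m)$. The identity in $(C^Z)_m$ thus holds for all $(\nu s+\lambda\tau)^q$ with $q\le m-1$. These polynomials span the polynomials of total degree at most $m-1$, and (i) follows.

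5. In the last assertion, sufficiency is Theorem \ref{rough}. Conversely, assume convergence. Suppose that $N_n=\max_{l\le n-r+1}|A^lU|\to\infty$ for some $U$. The initial values $U/N_n$ in step 1 then tend to zero, while the error does not. So the root condition holds. Steps 3 and 4 with $\epsilon=o(1)$ give $D^Y=o(h)$ and $D^Z=o(1)$, which are $(C^Y)_1$ and $(C^Z)_1$.
\end{proof}

\subsection{Order barriers and examples}

The \emph{order} of a scheme is the largest $m$ for which the statements of Theorem \ref{main} hold.

\begin{Corollary}
The maximal order of an $r$-step scheme is $r+1$ for odd $r$ and $r+2$ for even $r$. Among explicit schemes ($b_0=0$) it is $r$. Among schemes, implicit or not, that use plain Brownian increments ($\psi=\phi=1$) it is also $r$.
\end{Corollary}

\begin{proof}
Dahlquist's first barrier \cite{Da}, \cite[Section III.3]{HNW} states that the root condition and $(C^Y)_m$ force $m\le r+1$ for odd $r$, $m\le r+2$ for even $r$, and $m\le r$ if $b_0=0$. For the $Y$-part, these values are attained by the Adams--Moulton method, by the closed Newton--Cotes rule with $a_r=1$, and by the Adams--Bashforth method respectively.

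For the $Z$-part, Hermite interpolation provides $\alpha,\beta$ such that $\sum_j(\alpha_jP(j)-\beta_jP'(j))=P(0)$ whenever $\deg P\le2r-1$. With $\psi,\phi\in\cB^{2r-1}$ this gives $(C^Z)_{2r}$, which is enough in each case.

If $\psi=\phi=1$, the cases $k=q$ and $k=0$ show that \eqref{explicit} is equivalent to $S_0=1$ and $S_q=S'_q=0$ for $1\le q\le m-1$. If $m>r$, invertibility of the Vandermonde matrix gives $\alpha=0$, contradicting $S_0=1$. Order $r$ is reached by the Adams--Bashforth $Y$-part with $\alpha_j=(-1)^{j-1}\binom rj$ and $\beta=0$. This is the $Z$-formula of \cite{ZFZ}.
\end{proof}

\begin{Remark}
For Adams methods, $S_q=1$ for all $q$. Then \eqref{explicit} forces $\psi\in\cB^{m-1}$ and $\phi\in\cB^{m-2}$ when $m\ge2$. The moment conditions of \cite{Ch} are thus necessary for these methods, although they are not necessary in general.
\end{Remark}

\begin{Example}[Milne--Simpson method]
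Let $\psi\in\cB^3$ and $\phi\in\cB^2$. The scheme
\begin{align*}
Y_i&=\E_i\Big[Y_{i+2}+\frac h3(f_i+4f_{i+1}+f_{i+2})\Big],\\
Z_i&=\E_i\big[-4Y_{i+1}H^\psi_{i1}+5Y_{i+2}H^\psi_{i2}+h(4f_{i+1}H^\phi_{i1}+2f_{i+2}H^\phi_{i2})\big]
\end{align*}
does not satisfy \HYP{c}. It has order $4$ for $Y$ and $Z$ in the sense of \eqref{sup}, which is optimal for two steps.
\end{Example}

\begin{Example}[Self-starting Adams methods]\label{self}
We return to variable steps. Take $a_{ij}=\alpha_{ij}=\mathbf 1_{j=1}$, $\psi\in\cB^r$ and $\phi\in\cB^{r-1}$. As in \cite{Ch}, let $h_ib_{ij}$ and $h_i\beta_{ij}$ be the interpolatory quadrature weights on $[t_i,t_{i+1}]$ for the nodes $t_i,\dots,t_{i+r}$ and $t_{i+1},\dots,t_{i+r}$ respectively. The coefficients are bounded by \eqref{ratio}, and \HYP{0}, $(C^Y)_m$, $(C^Z)_m$ hold with $m=r+1$.

Going backwards from $T$, take $r$ equal steps of size comparable to $h^m$, double the step until it reaches $h$, and then keep it constant. Condition \eqref{ratio} holds with $\kappa=2$, and only $O(\log(1/h))$ steps have been added. For a smooth problem, the initial values $\hat y_k=g$ and $\hat z_k=\nabla g\,\sigma(T,\cdot)$ are accurate of order $m$, since $T-t_k=O(h^m)$. The constant in Theorem \ref{uniform} does not involve the smallest step. Estimate \eqref{sup} therefore holds without any auxiliary starting scheme.
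\end{Example}

\end{document}
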